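\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\defn}[1]{\textsf{#1}}
\DeclareMathOperator{\hgt}{ht}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\title{An elementary computation of the centralizer of a Coxeter element}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 20F55}
\keywords{Coxeter groups, Coxeter element, centralizer}

\begin{document}

\begin{abstract}
We give a short proof that, in an irreducible Coxeter group of finite rank, only the powers of a Coxeter element commute with it. The proof uses only textbook facts and treats finite, affine and indefinite groups at once.
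\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

It has long been known that a Coxeter element of a finite irreducible Coxeter group generates its own centralizer; see \cite[Proposition 30]{Car}. Blokhina \cite{Blo} obtained this for affine groups and for infinite groups whose diagram is a simply-laced tree. Hollenbach and Wegener \cite{HW} then settled the case of all infinite irreducible groups of finite rank. Later, Marquis \cite{Mar} described centralizers of general elements of infinite order using the geometry of the Davis complex.

The purpose of this note is to give an elementary proof of the theorem of Hollenbach and Wegener. Since the proof never uses that the group is infinite, it includes the classical case.

\begin{theorem}\label{thm:main}
If $c$ is a Coxeter element of an irreducible Coxeter system $(W,S)$ of finite rank, then $C_W(c)=\langle c\rangle$.
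\end{theorem}

The proof in \cite{HW} relies on Speyer's theorem that powers of Coxeter elements are reduced \cite{Spe}, on Krammer's results about outward roots, centralizers and normalizers \cite{Kra}, on Paris's results about essential elements \cite{Par}, and on the transitivity of the Hurwitz action \cite{BDSW}. It treats affine groups separately. We need none of these results and no case distinction. We use only the sign properties of roots and Tits's theorem on the fundamental chamber.

There are two steps. Given $g\in C_W(c)$, we minimize a height over the coset $\langle c\rangle g$ and find an element that fixes one fundamental weight. We then show that an element of $C_W(c)$ fixing a fundamental weight also fixes the weights of the adjacent vertices.

Some of the ingredients come from earlier work. The plan of multiplying $g$ by a power of $c$ so that it maps one inversion of $c^{-1}$ to another, and thus lies in a maximal standard parabolic subgroup, is taken from \cite{HW}. Paris \cite[proof of Theorem 3.1]{Par} enlarges the Coxeter system to get around a degenerate bilinear form, and we use a variant of his device. The identities we need for the action of $c$ on weights are familiar for Weyl groups; compare Yang and Zelevinsky \cite[Lemma 2.1 and Theorem 1.5]{YZ}. What we add is the minimization in the first step and the propagation along edges in the second.

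Section \ref{sec:cox} fixes the notation and contains three short lemmas. Theorem \ref{thm:main} is proved in Section \ref{sec:proof}, and Section \ref{sec:artin} comments on the corresponding question for Artin groups.

\section{Coxeter groups}\label{sec:cox}

\subsection{Generalities}
Our reference for this subsection is \cite[Chapter 5]{Hum}. Let $(W,S)$ be a Coxeter system with $S=\{s_1,\dots,s_n\}$, and let $m_{ij}$ be the order of $s_is_j$. The \defn{Coxeter diagram} joins $s_i$ to $s_j$ when $m_{ij}\ge 3$, and \defn{irreducible} means that the diagram is connected. A \defn{Coxeter element} is a conjugate of a product of all the elements of $S$, each taken once, in some order.

Let $V$ be the real vector space with basis $e_1,\dots,e_n$, and put
\[
B(e_i,e_j)=-2\cos(\pi/m_{ij}),
\]
where $\pi/\infty=0$. This symmetric bilinear form is twice the one in \cite{Hum}. It is invariant under the \defn{natural representation} of $W$ on $V$, which is given by
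\[
s_iv=v-B(v,e_i)e_i .
\]
The vectors $we_i$ with $w\in W$ are the \defn{roots}. A root $\alpha$ is \defn{positive}, written $\alpha>0$, if all its coordinates are nonnegative, and \defn{negative} if $-\alpha>0$.

The group $W$ acts on $V^*$ by $(wx)(v)=x(w^{-1}v)$. The \defn{fundamental weights} $\omega_1,\dots,\omega_n\in V^*$ form the basis dual to $e_1,\dots,e_n$. They satisfy
\begin{equation}\label{eq:weights}
s_i\omega_i=\omega_i-B(e_i,\cdot\,)\qquad\text{and}\qquad s_j\omega_i=\omega_i\quad (j\ne i).
\end{equation}
The \defn{closed fundamental chamber} is $\overline C=\{x\in V^*\mid x(e_i)\ge0\text{ for all }i\}$.

The following two standard results are all that we quote. They hold for every Coxeter system of finite rank.

\begin{proposition}[{\cite[Section 5.4 and Proposition 5.6]{Hum}}]\label{prop:signs}
Every root is positive or negative. The only positive root that $s_i$ makes negative is $e_i$.
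\end{proposition}

\begin{theorem}[{Tits, \cite[Theorem 5.13]{Hum}}]\label{thm:tits}
Let $x,y\in\overline C$ and $w\in W$ with $wx=y$. Then $x=y$, and $w$ lies in the subgroup generated by the $s_i$ with $x(e_i)=0$.
\end{theorem}

By \eqref{eq:weights}, such an element $w$ fixes every $\omega_j$ for which $x(e_j)>0$.

The \defn{height} $\hgt(v)$ of a vector $v$ is the sum of its coordinates.

\begin{lemma}\label{lem:height}
Positive roots have height at least $1$, and negative roots have height at most $-1$.
\end{lemma}

\begin{proof}
As $B(e_i,e_j)\le2$ for all $i,j$, a positive root $\alpha$ satisfies $2=B(\alpha,\alpha)\le 2\hgt(\alpha)^2$.
\end{proof}

\subsection{Inversions of a Coxeter element}
Put $c=s_1\cdots s_n$ and $\beta_i=s_1\cdots s_{i-1}e_i$, so that $\beta_1=e_1$. Since $\beta_i-e_i$ lies in the span of $e_1,\dots,e_{i-1}$, the roots $\beta_1,\dots,\beta_n$ form a basis of $V$. We recall the proof of a well-known fact.

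\begin{lemma}\label{lem:inversions}
If $\alpha$ is a root with $\alpha>0$ and $c^{-1}\alpha<0$, then $\alpha=\beta_i$ for some $i$.
\end{lemma}

\begin{proof}
Take the least $i$ with $s_i\cdots s_1\alpha<0$. Then $s_{i-1}\cdots s_1\alpha=e_i$ by Proposition \ref{prop:signs}.
\end{proof}

\subsection{An additional vertex}
Enlarge $(W,S)$ to a Coxeter system with one more generator $s_0$, where $m_{01}=3$ and $m_{0i}=2$ for $i\ge2$. Its natural representation is $\RR e_0\oplus V$. The form, the height and the action of $W$ on this space extend those on $V$, and we keep the same notation for them. By construction,
\begin{equation}\label{eq:e0}
B(e_0,v)=-\omega_1(v)\qquad\text{for all }v\in V.
\end{equation}

\begin{lemma}\label{lem:extra}
For every $w\in W$ we have $\hgt(we_0)>0$ and
\begin{equation}\label{eq:key}
cwe_0-we_0=\sum_{j=1}^n (w\omega_1)(e_j)\,\beta_j .
\end{equation}
In particular, $ce_0-e_0=e_1$.
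\end{lemma}

\begin{proof}
The vector $v=we_0$ is a root of the enlarged system and its $e_0$-coordinate is $1$, so it is positive. Telescoping gives
\[
cv-v=\sum_{j=1}^n s_1\cdots s_{j-1}(s_jv-v)=-\sum_{j=1}^n B(v,e_j)\,\beta_j,
\]
and $-B(v,e_j)=-B(e_0,w^{-1}e_j)=(w\omega_1)(e_j)$ by \eqref{eq:e0}. The last assertion is the case $w=1$.
\end{proof}

\section{The proof}\label{sec:proof}

We keep the notation of Section \ref{sec:cox}; in particular, $c=s_1\cdots s_n$.

\begin{proposition}\label{prop:one}
For every $g\in C_W(c)$, some element of $\langle c\rangle g$ fixes $\omega_1$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:extra}, the numbers $\hgt(he_0)$ with $h\in\langle c\rangle g$ have an infimum $\mu\ge0$. Choose $h\in\langle c\rangle g$ with $\hgt(he_0)<\mu+1$, and consider the root $\alpha=he_1\in V$. We apply $h$ and $c^{-1}h$ to the equation $ce_0-e_0=e_1$. As $h$ commutes with $c$, this gives
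\[
che_0-he_0=\alpha\qquad\text{and}\qquad he_0-c^{-1}he_0=c^{-1}\alpha .
\]
Both $che_0$ and $c^{-1}he_0$ have height at least $\mu$. Hence $\hgt(\alpha)>-1$ and $\hgt(c^{-1}\alpha)<1$. By Lemma \ref{lem:height} we get $\alpha>0$ and $c^{-1}\alpha<0$, so $\alpha=\beta_i$ for some $i$ by Lemma \ref{lem:inversions}. Now \eqref{eq:key} reads
\[
\beta_i=\sum_{j=1}^n (h\omega_1)(e_j)\,\beta_j .
\]
Since the $\beta_j$ are linearly independent, $h\omega_1=\omega_i$. Both $\omega_1$ and $\omega_i$ lie in $\overline C$, so they are equal by Theorem \ref{thm:tits}.
\end{proof}

\begin{proposition}\label{prop:spread}
If $h\in C_W(c)$ fixes $\omega_i$ and $m_{ij}\ge3$, then $h$ fixes $\omega_j$.
\end{proposition}

\begin{proof}
Put $x=\omega_i+s_i\omega_i$ and $u=s_1\cdots s_{i-1}$. By \eqref{eq:weights} we have $x(e_i)=0$ and $x(e_k)=2\cos(\pi/m_{ik})$ for $k\ne i$. Thus $x\in\overline C$ and $x(e_j)>0$. Again by \eqref{eq:weights},
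\[
ux=\omega_i+c\omega_i,
\]
and $h$ fixes this vector because it fixes $\omega_i$ and commutes with $c$. So $u^{-1}hu$ fixes $x$, and therefore fixes $\omega_j$ by Theorem \ref{thm:tits}. In other words, $h$ fixes $u\omega_j$. Finally, $u\omega_j$ equals $\omega_j$ if $j>i$ and $c\omega_j$ if $j<i$. As $h$ commutes with $c$, it fixes $\omega_j$ in both cases.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:main}}]
After conjugating $c$ and renumbering $S$, we may assume that $c=s_1\cdots s_n$. Let $g\in C_W(c)$. Proposition \ref{prop:one} provides $k\in\ZZ$ such that $h=c^kg$ fixes $\omega_1$. The diagram is connected, so $h$ fixes all the $\omega_j$ by Proposition \ref{prop:spread}. Theorem \ref{thm:tits}, applied to $x=y=\omega_1+\dots+\omega_n$, yields $h=1$. Hence $g=c^{-k}$. The inclusion $\langle c\rangle\subseteq C_W(c)$ is clear.
\end{proof}

The additional vertex supplies the height that we minimize. It also makes \eqref{eq:key} an identity between vectors of $V$, from which $w\omega_1$ can be read off even when $B$ is degenerate. The smallest infinite group shows both points.

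\begin{example}
Let $n=2$ and $m_{12}=\infty$. Then
\[
c^ke_0=e_0+k^2e_1+k(k-1)e_2\qquad(k\in\ZZ).
\]
The height $2k^2-k+1$ of this root is smallest at $k=0$, where $c^k$ fixes $\omega_1$. The roots $\beta_1=e_1$ and $\beta_2=2e_1+e_2$ are linearly independent, whereas the linear forms $B(\beta_1,\cdot\,)$ and $B(\beta_2,\cdot\,)$ on $V$ coincide. So the analogue of \eqref{eq:key} in $V^*$ would not be enough to compare coefficients.
\end{example}

\section{Outlook: Artin groups}\label{sec:artin}

Let $A$ be the Artin group of an irreducible system $(W,S)$, let $p\colon A\to W$ be the canonical projection, and let $\mathbf c\in A$ be the lift of $c=s_1\cdots s_n$. Hollenbach and Wegener \cite[Section 4]{HW} ask whether $C_A(\mathbf c)=\langle\mathbf c\rangle$, and they observe that Theorem \ref{thm:main} gives $p(C_A(\mathbf c))\subseteq\langle c\rangle$. Their question therefore concerns the elements of $\ker p$ that commute with $\mathbf c$. These act trivially on roots and weights, so the argument above does not answer it.

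\end{document}
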